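\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\langle x\rangle}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
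\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ket}[1]{\lvert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\rvert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rt}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp threshold expansions for 3D magnetic Schr\"odinger and Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf MSC 2020:} 35Q40, 35P05, 35J10

\begin{abstract}
We expand the resolvents of magnetic Schr\"odinger and Pauli operators in $\R^3$ around zero, assuming only that the electric potential and the magnetic field are $\cO(\abs{x}^{-\beta})$ for some $\beta>2$. Zero resonances and zero eigenvalues are allowed. Between Sobolev spaces with weight $s>\frac12$, the operator $(H+\kappa^2)^{-1}$ is a Laurent polynomial in $\kappa$ up to a remainder of order $\min\{\beta-3,s-\frac32\}$, with a logarithmic factor if this number is an integer. This order is optimal for all $\beta$ and $s$. In particular, the expansion with bounded remainder, proved by Jensen and Kova\v{r}\'{\i}k for $\beta>9$, $s>\frac92$ and with one more power of decay of the magnetic field, holds for all such operators exactly when $\beta>3$ and $s>\frac32$. We also compute the singular coefficients and the first non-polynomial term.
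\end{abstract}

\section{Introduction}\label{sec-intro}

The aim of this paper is to determine how fast the fields must decay for the resolvent of a three-dimensional magnetic Schr\"odinger or Pauli operator to have an expansion of a given order at zero energy. For rapidly decaying fields such expansions were obtained, for every type of threshold, by Jensen and Kova\v{r}\'{\i}k~\cite{JKo}. We treat all decay rates above the critical value two and all orders, and we show that the resulting conditions are necessary. To our knowledge the main theorem is new even in the absence of a magnetic field.

Let $P=-i\nabla$ and
\begin{equation*}
H=(P-A)^2+V,\qquad R(\kappa)=(H+\kappa^2)^{-1},\quad \re\kappa>0.
\end{equation*}
We suppose that $V$ and the magnetic field $B=\rt A$ satisfy
\begin{equation}\label{decay-intro}
\abs{V(x)}+\abs{B(x)}\lesssim\x^{-\beta},\qquad \beta>2,
\end{equation}
and use a gauge in which $\abs{A(x)}\lesssim\x^{1-\beta}$. The resolvent is regarded as an operator from the weighted Sobolev space $H^{-1,s}$ to $H^{1,-s}$. Remainders are measured by
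\begin{equation}\label{omega}
\omega_\nu(\kappa)=
\begin{cases}
\abs{\kappa}^\nu,&\nu\notin\Z,\\
\abs{\kappa}^\nu\log(1/\abs{\kappa}),&\nu\in\Z.
\end{cases}
\end{equation}

Our main result, Theorem~\ref{thm-main}, says that for all $\beta>2$ and $s>\frac12$
\begin{equation}\label{main-intro}
R(\kappa)=\sum_{-2\leq j<\theta}\kappa^jF_j+\cO(\omega_\theta(\kappa)),
\qquad \theta=\min\{\beta-3,\,s-\tfrac32\},
\end{equation}
as $\kappa\to0$, uniformly in the half-plane $\re\kappa>0$. Since $\theta>-1$, both singular terms always belong to the sum. The coefficient $F_{-2}$ is the projection onto the zero eigenspace, and $F_{-1}$ is given explicitly by the resonance functions and by the dipole moments of the eigenfunctions. If zero is a regular point and $s>\frac32$, there are no singular terms and $\theta$ can be replaced by $\min\{\beta-1,s-\frac12\}$, see Theorem~\ref{thm-regular}. The same results hold for the Pauli operator.

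The table compares our hypotheses with those of \cite[Sections~5 and~6]{JKo}. Each triple lists the numbers which the decay rate of $V$, the decay rate of $B$, and the weight $s$ have to exceed.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Expansion of $R(\kappa)$ & \cite{JKo} & This paper\\ \hline
$F_0+\kappa F_1+\cO(\kappa^2)$, regular case & $(5,6,\frac52)$ & $(3,3,\frac52)$\\
$\kappa^{-2}F_{-2}+\kappa^{-1}F_{-1}+\cO(1)$ & $(9,10,\frac92)$ & $(3,3,\frac32)$\\
$\kappa^{-2}F_{-2}+\kappa^{-1}F_{-1}+o(\kappa^{-1})$ & $(9,10,\frac92)$ & $(2,2,\frac12)$\\
$\sum_{j=-2}^{p}\kappa^jF_j+o(\kappa^p)$, $p\geq0$ & not stated & $(p+3,p+3,p+\frac32)$
\end{tabular}
\end{center}

The usual proofs insert the Taylor expansion of the free resolvent into a resolvent equation, and every order then costs two powers of decay. We proceed differently. We cut off the perturbation at a radius $L$, which gives a function holomorphic in the disc $\abs{\kappa}\leq1/L$, and we estimate how this function changes when $L$ is doubled. A Bernstein-type lemma turns this one estimate into an expansion to the optimal order. The estimate is proved in spaces which distinguish the decay $\abs{x}^{-1}$ of resonance functions from the decay $\abs{x}^{-2}$ of eigenfunctions. Because of this distinction a zero eigenvalue requires no more decay of the fields than a resonance. The reduction to a finite matrix by a finite rank modification is the familiar Feshbach--Grushin device, cf.~\cite{jn}.

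The method also identifies the first non-polynomial term of the resolvent, see Theorem~\ref{thm-born}. From this we deduce that the exponents above are optimal within the class~\eqref{decay-intro}, and we show that the expansion fails for $\beta=2$, see Theorem~\ref{thm-sharp}. For the Pauli operator with $V=0$ we find that $F_{-1}$ has rank at most two. Our hypotheses include the field of Loss and Yau~\cite{ly}, which decays like $\abs{x}^{-4}$.

We comment on the closest earlier work. The classification of the threshold and the form of the singular coefficients go back to Jensen and Kato~\cite{JK}, who treated $A=0$. They obtain the singular terms with remainder $o(\kappa^{-1})$ for $\beta>3$, $s>\frac32$ in the case of a pure resonance, and for $\beta>5$, $s>\frac52$ in the presence of an eigenvalue. Murata~\cite{mu} allowed general perturbations, including first order ones, and Jensen and Nenciu~\cite{jn} gave the inversion scheme used in~\cite{JKo}. For $A=0$, Yajima~\cite{yaj} and Beceanu~\cite{bec} studied $L^p$ estimates of the unitary group under weak decay. The conditions in~\cite{bec} correspond to $\beta>2$ (pure resonance) and $\beta>4$ (eigenvalue) for upper bounds, and to $\beta>4$ and $\beta>6$ for the extraction of the leading terms. Those results concern other norms, and we do not recover them.

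When zero is regular and the coefficients are smooth symbols, fractional and logarithmic terms of the resolvent were analyzed in connection with Price's law in~\cite{hin,mw,sus}. For radial potentials such terms are known from the behavior of Jost functions~\cite{kl}. The different singularities which occur at the critical decay $\beta=2$ are studied in~\cite{wa,sw}.

Section~\ref{set-up} contains the notation and the assumptions. In Section~\ref{sec-free} we prove scale-invariant bounds for the free resolvent, and in Section~\ref{sec-trunc} we study the zero energy solutions and the truncated resolvents. The expansions are stated and proved in Section~\ref{sec-main}. Section~\ref{sec-pauli} deals with the Pauli operator and Section~\ref{sec-sharp} with optimality. The approximation lemma is proved in Appendix~\ref{appA}.

\section{The set-up}\label{set-up}

To cover both operators at once we let functions take values in $\C^n$, $n\geq1$. The inner products of $\C^n$ and of $L^2=L^2(\R^3;\C^n)$ are denoted by $(\cdot,\cdot)$ and $\ip{\cdot}{\cdot}$. They are antilinear in the first entry. We put $\x=(1+\abs{x}^2)^{1/2}$ and denote by $H^{k,s}$ the space with norm $\norm{\x^s(1-\Delta)^{k/2}u}_{L^2}$. As in~\cite{JK,JKo}, $\B(-1,s;1,-s)$ is the space of bounded operators from $H^{-1,s}$ to $H^{1,-s}$. Recall that the norm of $H^{1,s}$ is equivalent to $\norm{u}_{H^{0,s}}+\norm{\nabla u}_{H^{0,s}}$, and that every $h\in H^{-1,s}$ can be written as $h_0+\Div h_1$ with $\norm{h_j}_{H^{0,s}}\lesssim\norm{h}_{H^{-1,s}}$.

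\begin{assumption}\label{ass}
Let $\beta>2$. The vector potential $A\colon\R^3\to\R^3$ and the Hermitian $n\times n$ matrix potential $V$ are measurable, and
\begin{equation*}
\abs{A(x)}\lesssim\x^{1-\beta},\qquad \abs{V(x)}\lesssim\x^{-\beta}.
\end{equation*}
\end{assumption}

This assumption is in force unless stated otherwise. We put $\delta=\beta-2$ and fix any $\eps$ with $0<\eps<\min\{1,\delta\}$. The next lemma shows that \eqref{decay-intro} leads to Assumption~\ref{ass}. The construction is that of~\cite{ya} and \cite[Lemma~2.2]{JKo}. We repeat it because our range of exponents is larger than in~\cite{JKo}.

\begin{lem}\label{lem-gauge}
Let $B$ be continuous and divergence free, with $\abs{B(x)}\lesssim\x^{-\beta}$, $\beta>2$. Then $B=\rt A$ for a continuous $A$ with $\abs{A(x)}\lesssim\x^{1-\beta}$.
\end{lem}

\begin{proof}
Let $a_T(x)=\int_0^TtB(tx)\,dt\wedge x$. Then $a_1$ is the Poincar\'e gauge and $a_T(x)=Ta_1(Tx)$, so $\rt a_T=T^2B(T\,\cdot)$ in the sense of distributions. Letting $T\to\infty$ we see that $a_\infty$ is continuous and curl free in $\R^3\setminus\{0\}$. Hence $a_\infty=\nabla\varphi$ there. Take $\varphi_1\in C^1(\R^3)$ equal to $\varphi$ for $\abs{x}\geq1$ and put $A=a_1-\nabla\varphi_1$. For $\abs{x}>1$ we get $\abs{A(x)}\leq\abs{x}\int_1^\infty t\abs{B(tx)}\,dt\lesssim\abs{x}^{1-\beta}$.
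\end{proof}

The operator $H=(P-A)^2+V=-\Delta+W$ is defined by its form on $H^1$. Here
\begin{equation}\label{density}
\begin{gathered}
\ip{u'}{Wu}=\int\mathsf{w}(u',u)\,dx,\\
\mathsf{w}(u',u)=\bigl(u',(\abs{A}^2+V)u\bigr)-(u',A\cdot Pu)-(A\cdot Pu',u).
\end{gathered}
\end{equation}
The letters $K,L,M$ denote numbers in $\{1,2,4,\dots\}$, or $\infty$ where indicated. Implicit constants never depend on them or on $\kappa$. Fix a radial $\chi\in C_0^\infty$ with $0\leq\chi\leq1$, $\chi=1$ for $\abs{x}\leq1$ and $\chi=0$ for $\abs{x}\geq2$. Put $\chi_r=\chi(\cdot/r)$, $\chi_\infty=1$ and $W_M=\chi_MW\chi_M$. The terms containing $\nabla\chi_M$ cancel, so that
\begin{equation}\label{WM}
W_Mu=\chi_M^2\bigl(iA\cdot\nabla u+(\abs{A}^2+V)u\bigr)+\Div(i\chi_M^2Au).
\end{equation}

Let $\nu>0$, and let $f$ be a function with values in a Banach space, defined for small $\kappa$ with $\re\kappa>0$. We write $f\in\cA^\nu$ if
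\begin{equation*}
f(\kappa)=\sum_{0\leq j<\nu}\kappa^ja_j+\cO(\omega_\nu(\kappa))\quad\text{as $\kappa\to0$, $\re\kappa>0$},
\end{equation*}
with $\omega_\nu$ as in \eqref{omega}. The $a_j$ are determined by the values of $f$ for $\kappa>0$. The classes $\cA^\nu$ decrease as $\nu$ increases. They are closed under products, and under inversion if $a_0$ is invertible. If $f$ is bounded as $\kappa\downarrow0$ and $m$ is a positive integer, then $f\in\cA^\nu$ if and only if $\kappa^mf\in\cA^{\nu+m}$.

All our expansions come from the following criterion, proved in Appendix~\ref{appA}.

\begin{lem}\label{lem-approx}
Suppose that for every $L\geq L_0$ there is a function $f^L$, holomorphic near the disc $\abs{\kappa}\leq1/L$, such that
\begin{align*}
\norm{f^{2L}(\kappa)-f^L(\kappa)}&\lesssim L^{-\nu}\quad\text{for $L\abs{\kappa}\leq\tfrac12$},\\
\norm{f(\kappa)-f^L(\kappa)}&\lesssim L^{-\nu}\quad\text{for $\tfrac12\leq L\abs{\kappa}\leq1$, $\re\kappa>0$}.
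\end{align*}
Then $f\in\cA^\nu$.
\end{lem}

\section{Properties of the free resolvent}\label{sec-free}

Let $\Omega_0=\{\abs{x}<1\}$ and $\Omega_j=\{2^{j-1}\leq\abs{x}<2^j\}$, $j\geq1$. We use the norms of Agmon and H\"ormander~\cite{AH},
\begin{equation*}
\norm{f}_+=\sum_j2^{j/2}\norm{f}_{L^2(\Omega_j)},\qquad
\norm{u}_-=\sup_j2^{-j/2}\norm{u}_{L^2(\Omega_j)}.
\end{equation*}
The second one is comparable to $\sup_{r\geq1}r^{-1/2}\norm{u}_{L^2(\abs{x}<r)}$, and
\begin{equation}\label{elementary}
\int\abs{f}\abs{u}\leq\norm{f}_+\norm{u}_-,\qquad
\sup_y\bigl\lVert\abs{\,\cdot-y}^{-1}\bigr\rVert_-<\infty,\qquad
\norm{\x^{-1}f}_{L^1}\lesssim\norm{f}_+.
\end{equation}
For $L\leq\infty$ put $\rho_L=\min\{\x,L\}$, and define Banach spaces $X_L$, $Z_L$, $Y_L$ by the norms
\begin{gather*}
\norm{u}_{X_L}=\norm{u}_-+\norm{\rho_L\nabla u}_-,\qquad
\norm{u}_{Z_L}=\norm{\rho_L^{-1}u}_-+\norm{\nabla u}_-,\\
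\norm{g}_{Y_L}=\inf\bigl\{\norm{\rho_Lg_0}_++\norm{g_1}_+\bigm| g=g_0+\Div g_1\bigr\}.
\end{gather*}
A typical element of $X_L$ is $e^{i\x/L}\x^{-1}$. We have $X_\infty\subset X_L\subset Z_L$ and $Y_\infty\subset Y_L\subset H^{-1}$. For finite $L$ the spaces $X_L$ coincide as sets and contain $H^1$. The pairing $\ip{u}{g}=\lim_{K\to\infty}\ip{\chi_Ku}{g}=\ip{u}{g_0}-\ip{\nabla u}{g_1}$ satisfies
\begin{equation}\label{pairing}
\abs{\ip{u}{g}}\leq\norm{u}_{Z_L}\norm{g}_{Y_L}.
\end{equation}
For finite $L$ the size of $u$ outside the ball of radius $L$ is measured by
\begin{equation*}
[u]_L=\norm{1_{\abs{x}\geq L}\,u}_-+L\norm{1_{\abs{x}\geq L}\nabla u}_-\leq\norm{u}_{X_L}.
\end{equation*}

Let $s>\frac12$ and $\lambda(L)^2=\sum_j2^{j(1-2s)}\min\{2^j,L\}^2$. Thus $\lambda(L)$ is comparable to $1$, $(\log 2L)^{1/2}$ or $L^{3/2-s}$ according as $s>\frac32$, $s=\frac32$ or $s<\frac32$. Summation over the shells gives
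\begin{gather}
\norm{h}_{Y_L}\lesssim\lambda(L)\norm{h}_{H^{-1,s}},\qquad
\norm{u}_{H^{1,-s}}\lesssim\min\bigl\{\norm{u}_{X_L},\,\lambda(L)\norm{u}_{Z_L}\bigr\},\label{embed}\\
\norm{(\chi_M-\chi_L)u}_{H^{1,-s}}\lesssim L^{1/2-s}[u]_L,\qquad L\leq M\leq\infty.\label{tail}
\end{gather}

Let $\gamma_\kappa(x)=e^{-\kappa\abs{x}}/(4\pi\abs{x})$. For $\re\kappa>0$ the free resolvent $R_0(\kappa)=(-\Delta+\kappa^2)^{-1}$ is convolution with $\gamma_\kappa$. Convolution with $\gamma_0$ is denoted by $G_0$. For finite $L$ we call a convolution operator $G=\Gamma*$ \emph{$L$-admissible} if it is of one of the following two types:
\begin{itemize}
\item[(a)] $\Gamma=\gamma_\kappa$ with $\re\kappa>0$ and $\frac12\leq L\abs{\kappa}\leq1$;
\item[(b)] $\Gamma=\chi_{8L}\gamma_\kappa$ with $\kappa\in\C$ and $L\abs{\kappa}\leq1$.
\end{itemize}
In both cases $\Theta=\Gamma-\gamma_0$ is Lipschitz continuous, and
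\begin{gather}
\abs{\Theta}+L\abs{\nabla\Theta}\lesssim(L+\abs{x})^{-1},\qquad
\abs{\nabla^2\Theta}\lesssim L^{-2}\abs{x}^{-1},\label{Theta}\\
\abs{\nabla^k\Gamma}\lesssim L^{-k}\abs{x}^{-1}\quad\text{for $\abs{x}\geq L/2$, $0\leq k\leq3$}.\label{Gamma}
\end{gather}

The next lemma is a variant of the Agmon--H\"ormander estimate.

\begin{lem}\label{lem-free}
An $L$-admissible $G$ maps $H^{-1}$ to $H^1$ and satisfies $\norm{Gg}_{X_L}\lesssim\norm{g}_{Y_L}$. Moreover, $G_0$ is bounded from $Y_\infty$ to $X_\infty$.
\end{lem}

\begin{proof}
Let first $G=R_0(\kappa)$ be of type (a). After a Fourier transform in $(x_2,x_3)$, the operator $\partial_1G$ has the kernel $-\frac12\sgn(x_1-y_1)e^{-\tau\abs{x_1-y_1}}$ with $\re\tau>0$. So it maps $L^1(\R;L^2(\R^2))$ to $L^\infty(\R;L^2(\R^2))$ with norm at most $\frac12$. The same holds in the other directions, and therefore
\begin{equation}\label{AH}
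\norm{\nabla Gf}_-\lesssim\norm{f}_+.
\end{equation}

Let $g=g_0+\Div g_1$ with $\norm{\rho_Lg_0}_++\norm{g_1}_+\leq1$, and let $u=Gg$. We claim that $\norm{u}_-\lesssim1$. The contribution of $g_1$ is covered by \eqref{AH}. The part of $g_0$ in $\abs{x}<L$ is bounded in $L^1$, and it is covered by \eqref{elementary} and Minkowski's inequality. Let $f$ be the rest of $g_0$ and $v=Gf$. Then $\norm{f}_+\leq L^{-1}$ and $\norm{f}_{L^2}\lesssim L^{-3/2}$. By \eqref{elementary} we have $\abs{v}\lesssim L^{-1}$, which suffices on balls of radius $r\leq L$. For $r\geq L$ we test $\kappa^2v=\Delta v+f$ with $\chi_r^2v$ and use \eqref{AH}:
\begin{equation*}
\norm{\chi_rv}_{L^2}\lesssim L\norm{\nabla v}_{L^2(\abs{x}<2r)}+L^2\norm{f}_{L^2}\lesssim r^{1/2}.
\end{equation*}
This proves the claim. Now let $\rho=\min\{2^j,L\}$, and let $\Omega_j'$ be the union of $\Omega_j$ and its neighbors. Since $\rho\abs{\kappa}\leq1$, Caccioppoli's inequality for $-\Delta u=g-\kappa^2u$ gives
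\begin{equation*}
\rho\norm{\nabla u}_{L^2(\Omega_j)}\lesssim\norm{u}_{L^2(\Omega_j')}+\rho^2\norm{g_0}_{L^2(\Omega_j')}+\rho\norm{g_1}_{L^2(\Omega_j')}\lesssim2^{j/2}.
\end{equation*}
Hence $\norm{u}_{X_L}\lesssim1$.

For type (b), applying $-\Delta+L^{-2}$ to $\Gamma$ shows that $\Gamma=\gamma_{1/L}+k*\gamma_{1/L}$, where $k$ is supported in $\abs{x}\leq16L$ and $\abs{k}+\abs{x}\abs{\nabla k}\lesssim L^{-2}\abs{x}^{-1}$. Thus
\begin{equation*}
\norm{k}_{L^1}\lesssim1,\qquad\norm{k}_{L^2}\lesssim L^{-3/2},\qquad\norm{\nabla k}_{L^1}\lesssim L^{-1}.
\end{equation*}
It suffices to show that $\norm{k*u}_{X_L}\lesssim1$ if $\norm{u}_-\leq1$. By Young's inequality the $L^2$ norms of $k*u$ and $L\nabla k*u$ on the ball of radius $r$ are $\cO((r+L)^{1/2})$. This gives the bound for $\rho_L\nabla k*u$ on all balls, and for $k*u$ if $r\geq L$. For $\abs{x}\leq L$ the Cauchy--Schwarz inequality gives $\abs{k*u}\lesssim L^{-1}$, which covers the remaining case.

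Finally, if $g\in Y_\infty$, then $R_0(1/L)g-G_0g\to0$ uniformly as $L\to\infty$, by \eqref{elementary} and \eqref{Theta}. The bound for $G_0$ follows by weak lower semicontinuity on each shell.
\end{proof}

For $\alpha\geq0$ let $Y^\alpha$ be the space of $g=g_0+\Div g_1$ with $\norm{\x^{1+\alpha}g_0}_++\norm{\x^\alpha g_1}_+<\infty$, normed by the infimum of this sum. Thus $Y^0=Y_\infty$, and by \eqref{elementary} the functions $\x^\alpha g_0$ and $\x^{\alpha-1}g_1$ are integrable. We define the charge and, for $\alpha\geq1$, the dipole moment of $g$ by
\begin{equation}\label{moments}
q(g)=\int g_0\,dx,\qquad d_k(g)=\int(x_kg_0-g_{1,k})\,dx,\quad k=1,2,3.
\end{equation}
These vectors in $\C^n$ are the limits of $g$ tested with $\chi_K$ and $x_k\chi_K$, so they depend only on~$g$.

\begin{lem}\label{lem-diff}
Let $G$ be $L$-admissible. Then $\norm{(G-G_0)g}_{Z_L}\lesssim L^{-1}\norm{g}_{Y^0}$. If $g\in Y^1$ and $q(g)=0$, then $\norm{(G-G_0)g}_{Z_L}\lesssim L^{-2}\norm{g}_{Y^1}$.
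\end{lem}

\begin{proof}
Let $v=\Theta*g$. By \eqref{elementary} and \eqref{Theta} we have $\abs{v}+L\abs{\nabla v}\lesssim L^{-1}\norm{g}_{Y^0}$. This gives the first estimate in $\abs{x}<L$. In $\abs{x}\geq L$ it follows from $[v]_L\lesssim\norm{g}_{Y^0}$, see Lemma~\ref{lem-free}. If $q(g)=0$, then
\begin{equation*}
v(x)=-\int\!\!\int_0^1y\cdot\nabla\Theta(x-ty)\,g_0(y)\,dt\,dy+\int\nabla\Theta(x-y)\cdot g_1(y)\,dy.
\end{equation*}
Since $\rho_L^{-1}\leq\x^{-1}+L^{-1}$, \eqref{Theta} gives
\begin{equation*}
\rho_L(x)^{-1}\abs{\nabla\Theta(x-y)}+\abs{\nabla^2\Theta(x-y)}\lesssim L^{-2}\bigl(\x^{-1}+\abs{x-y}^{-1}\bigr).
\end{equation*}
So all translates of $\nabla\Theta$ are $\cO(L^{-2})$ in $Z_L$, and Minkowski's inequality applies.
\end{proof}

\begin{lem}\label{lem-multipole}
Let $G=\Gamma*$ be $L$-admissible, or let $G=G_0$. Then
\begin{align*}
[Gg-q(g)\Gamma]_L&\lesssim L^{-\alpha}\norm{g}_{Y^\alpha},\qquad0\leq\alpha\leq1,\\
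[Gg-q(g)\Gamma+d(g)\cdot\nabla\Gamma]_L&\lesssim L^{-\alpha}\norm{g}_{Y^\alpha},\qquad1\leq\alpha\leq2.
\end{align*}
\end{lem}

\begin{proof}
Note that \eqref{Gamma} holds for $\gamma_0$ as well, and that it implies $[\Gamma]_L+L[\nabla\Gamma]_L\lesssim1$. Let $\norm{g}_{Y^\alpha}=1$, and split $g_0$ and $g_1$ at $\abs{y}=L/2$. The outer part of $g$ has $Y^0$ norm and charge $\cO(L^{-\alpha})$, and for $\alpha\geq1$ its dipole moment is $\cO(L^{1-\alpha})$. By Lemma~\ref{lem-free} each of its contributions is $\cO(L^{-\alpha})$.

For the inner part we apply Taylor's formula in $y$ to $\Gamma(x-y)$ and $\nabla\Gamma(x-y)$. Let $\ell=0$ for the first estimate and $\ell=1$ for the second. By \eqref{Gamma}, for $\abs{x}\geq L$ the error and $L$ times its gradient are bounded by a constant times
\begin{equation*}
\frac1{\abs{x}}\int_{\abs{y}<L/2}\Bigl(\frac{\jap{y}}{L}\Bigr)^{\ell+1}\bigl(\abs{g_0}+\jap{y}^{-1}\abs{g_1}\bigr)\,dy\lesssim\frac{L^{-\alpha}}{\abs{x}}.\qedhere
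\end{equation*}
\end{proof}

\section{The truncated resolvent equation}\label{sec-trunc}

We begin with the mapping properties of the perturbation.

\begin{lem}\label{lem-W}
For $L\leq\infty$ and $K\leq M\leq\infty$,
\begin{equation}\label{W1}
\norm{W_Mu}_{Y_L}\lesssim\norm{u}_{X_L},\qquad
\norm{(W_M-W_K)u}_{Y_L}\lesssim K^{-\delta}\norm{u}_{X_L}.
\end{equation}
For finite $L$ and $L\leq M\leq\infty$,
\begin{gather}
\norm{W_Mu}_{Y_L}\lesssim L^{1-\eps}\norm{u}_{Z_L},\qquad
\norm{(W-W_M)u}_{Y_L}\lesssim L^{-\delta}[u]_L,\label{W2}\\
\abs{\ip{u'}{(W_M-W_L)u}}\lesssim L^{-1-\delta}[u']_L[u]_L.\label{W3}
\end{gather}
The operator $W\colon X_\infty\to Y_\infty$ is compact.
\end{lem}

\begin{proof}
The decomposition $W_Mu=g_0+\Div g_1$ in \eqref{WM} satisfies
\begin{equation}\label{pointwise}
\rho_L\abs{g_0}+\abs{g_1}\lesssim\x^{-1-\delta}\bigl(\abs{u}+\rho_L\abs{\nabla u}\bigr).
\end{equation}
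The same holds for $(W_M-W_K)u$, with $g_0$ and $g_1$ supported in $\abs{x}\geq K$. For $a>0$ we have $\norm{\x^{-1-a}h}_+\lesssim\norm{h}_-$, with an extra factor $K^{-a}$ if $h$ is supported in $\abs{x}\geq K$. Together with $\rho_L\leq L^{1-\eps}\x^\eps$ this gives \eqref{W1} and \eqref{W2}. For \eqref{W3} we also use
\begin{equation*}
\abs{u'}\abs{g_0}+\abs{\nabla u'}\abs{g_1}\leq L^{-1}\bigl(\abs{u'}+L\abs{\nabla u'}\bigr)\bigl(L\abs{g_0}+\abs{g_1}\bigr).
\end{equation*}
By \eqref{WM} and Rellich's theorem, $W_K\colon X_\infty\to H^{-1}$ is compact for finite $K$. On distributions supported in a fixed ball the norms of $H^{-1}$ and $Y_\infty$ are equivalent. Hence $W$ is compact, by \eqref{W1}.
\end{proof}

\subsection{Zero energy solutions}

We define the generalized null space as in~\cite{JKo}, together with a larger space $\cD$:
\begin{equation*}
\nul(H)=\Bigl\{u\in\bigcap_{s>1/2}H^{1,-s}\Bigm| Hu=0\Bigr\},\qquad
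\cD=\{u\in X_\infty\mid Hu\in C_0^\infty\}.
\end{equation*}
If $u\in X_\infty$, then $\nabla u$ and $\x^{-1}u$ belong to $L^2$, and $\chi_Ku\to u$ in the corresponding norm. Hence for $u,u'\in\cD$
\begin{equation}\label{green}
\ip{u'}{Hu}=\ip{\nabla u'}{\nabla u}+\ip{u'}{Wu}=\ip{Hu'}{u}.
\end{equation}
By \eqref{pointwise}, $-\Delta u=Hu-Wu\in Y^\eps$ for $u\in\cD$. We write $q_u=q(-\Delta u)$ and, when it is defined, $d_u=d(-\Delta u)$. We put $\ell(u)=0$ if $q_u\neq0$, and $\ell(u)=1$ if $q_u=0$.

\begin{lem}\label{lem-null}
The space $\nul(H)$ is the kernel of $1+G_0W$ in $X_\infty$, and it has finite dimension. Let $u\in\cD$ and $\ell=\ell(u)$. Then $-\Delta u\in Y^{\ell+\eps}$, $u=G_0(-\Delta u)$ and $[u]_L\lesssim L^{-\ell}$. Moreover, $u\in L^2$ if and only if $\ell=1$.
\end{lem}

\begin{proof}
Let $u\in\nul(H)$. Since $\abs{A}^2+\abs{V}\lesssim\x^{-2}$, Caccioppoli's inequality gives $2^j\norm{\nabla u}_{L^2(\Omega_j)}\lesssim\norm{u}_{L^2(\Omega_j')}\lesssim2^{j(1/2+\eps)}$. By \eqref{pointwise}, $Wu\in Y_\infty$. The function $u+G_0Wu$ is harmonic and belongs to $H^{0,-1}$, so it vanishes. Thus $u\in X_\infty$ by Lemma~\ref{lem-free}. The converse inclusion is clear, and the kernel has finite dimension because $G_0W$ is compact.

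Let $u\in\cD$ and $g=-\Delta u$. The same argument gives $u=G_0g$. By Lemma~\ref{lem-multipole},
\begin{equation}\label{monopole}
[u-q_u\gamma_0]_L\lesssim L^{-\eps}.
\end{equation}
If $q_u\neq0$, this shows that $u\notin L^2$. Let $q_u=0$, and suppose that $[u]_L\lesssim L^{-a}$ for all $L$, as is the case for $a=0$. Then $g\in Y^{a+\eps}$ by \eqref{pointwise}, and Lemma~\ref{lem-multipole} allows us to replace $a$ by $\min\{a+\eps,1\}$. After finitely many steps we reach $a=1$. Hence $g\in Y^{1+\eps}$ and $\norm{u}_{L^2(\Omega_j)}\lesssim2^{-j/2}$.
\end{proof}

The product of a resonance function and an eigenfunction need not be integrable. We therefore use the regularized inner product
\begin{equation*}
J_\kappa(u',u)=\ip{\nabla u'}{R_0(\kappa)\nabla u},\qquad\kappa>0.
\end{equation*}
We abbreviate $(d_{u'},d_u)=\sum_{k=1}^3(d_{u',k},d_{u,k})$.

\begin{lem}\label{lem-J}
Let $u,u'\in\cD$, $\ell=\ell(u)$, $\ell'=\ell(u')$, and let $\kappa\downarrow0$.
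\begin{itemize}
\item[\textup{(1)}] If $\ell=\ell'=0$, then $\kappa J_\kappa(u',u)\to\frac1{4\pi}(q_{u'},q_u)$.
\item[\textup{(2)}] If $\ell+\ell'\geq1$, then $J_\kappa(u',u)$ has a finite limit $J_0(u',u)$.
\item[\textup{(3)}] If $\ell=\ell'=1$, then $J_\kappa(u',u)=\ip{u'}{u}-\frac{\kappa}{12\pi}(d_{u'},d_u)+o(\kappa)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g=-\Delta u\in Y^{\ell+\eps}$, so that $\hat g=\hat g_0+i\xi\cdot\hat g_1$ with $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Put $h(\xi)=q_u$ if $\ell=0$ and $h(\xi)=-i\xi\cdot d_u$ if $\ell=1$. Then
\begin{equation}\label{fourier}
\norm{\hat g-h}_{L^2(\abs{\xi}<t)}\lesssim t^{3/2+\ell+\eps},\qquad0<t\leq1.
\end{equation}
Indeed, for $\ell=1$ we have $\abs{\hat g-h}\lesssim\abs{\xi}^{1+\eps}$, since $\x^{1+\eps}g_0$ and $\x^\eps g_1$ are integrable. For $\ell=0$ we have $\abs{\hat g_0-q_u}\lesssim\abs{\xi}^\eps$, and we split $g_1$ at $\abs{x}=1/t$. The inner part is $\cO(t^{\eps-1})$ in $L^1$ and the outer part is $\cO(t^{1/2+\eps})$ in $L^2$, which gives \eqref{fourier}.

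Define $g'$ and $h'$ in the same way from $u'$, and let $e=(\hat g',\hat g)-(h',h)$. By \eqref{fourier} and a dyadic decomposition, $\abs{\xi}^{-3-\ell-\ell'}e$ is integrable on $\abs{\xi}<1$. Now
\begin{equation*}
J_\kappa(u',u)=\int\frac{(\hat g',\hat g)}{\abs{\xi}^2(\abs{\xi}^2+\kappa^2)}\frac{d\xi}{(2\pi)^3},
\qquad
\int\frac{1}{\abs{\xi}^2(\abs{\xi}^2+\kappa^2)}\frac{d\xi}{(2\pi)^3}=\frac1{4\pi\kappa}.
\end{equation*}
The integrals over $\abs{\xi}>1$ converge as $\kappa\downarrow0$, because $g,g'\in H^{-1}$. Since $\kappa\abs{\xi}/(\abs{\xi}^2+\kappa^2)$ is bounded and tends to zero, dominated convergence gives (1). If $\ell+\ell'=1$, then $(h',h)$ is odd and does not contribute to the integral over $\abs{\xi}<1$, and dominated convergence gives (2). If $\ell=\ell'=1$, then
\begin{equation*}
\kappa^{-1}\bigl(\ip{u'}{u}-J_\kappa(u',u)\bigr)=\kappa\int\frac{(\hat g',\hat g)}{\abs{\xi}^4(\abs{\xi}^2+\kappa^2)}\frac{d\xi}{(2\pi)^3}.
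\end{equation*}
The spherical mean of $(h',h)$ is $\frac13\abs{\xi}^2(d_{u'},d_u)$, and we conclude as in (1).
\end{proof}

Let $\cE=\nul(H)\cap L^2$ be the zero eigenspace and $P_0$ the orthogonal projection onto it. The space of \emph{canonical resonance functions} is
\begin{equation*}
\cR=\{\psi\in\nul(H)\mid J_0(u,\psi)=0\text{ for all $u\in\cE$}\}.
\end{equation*}
Since $J_0$ is the inner product on $\cE$, we have $\nul(H)=\cR\oplus\cE$. The map $\psi\mapsto q_\psi$ is injective on $\cR$, so $\dim\cR\leq n$. The classification of~\cite{JK,JKo} reads as follows.
\begin{itemize}
\item[(R)] Zero is a regular point if $\cR=\cE=\{0\}$.
\item[(E1)] It is exceptional of the first kind if $\cR\neq\{0\}$ and $\cE=\{0\}$.
\item[(E2)] It is exceptional of the second kind if $\cR=\{0\}$ and $\cE\neq\{0\}$.
\item[(E3)] It is exceptional of the third kind if $\cR\neq\{0\}$ and $\cE\neq\{0\}$.
\end{itemize}

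We fix a basis $u_1,\dots,u_N$ of $\nul(H)$ which consists of a basis of $\cR$ with $(q_{u_i},q_{u_k})=4\pi\delta_{ik}$ and an orthonormal basis of $\cE$. We put $\ell_i=\ell(u_i)$ and
\begin{equation}\label{D}
D_{ik}=\frac1{12\pi}(d_{u_i},d_{u_k})\quad\text{if $\ell_i=\ell_k=1$},\qquad D_{ik}=0\quad\text{otherwise}.
\end{equation}

\subsection{The modified resolvent}

Choose $\phi_1,\dots,\phi_N\in C_0^\infty$ with $\ip{\phi_i}{u_k}=\delta_{ik}$, and set
\begin{equation*}
\Pi=\sum_i\ket{\phi_i}\bra{\phi_i},\qquad\tW=W+\Pi,\qquad\tH=H+\Pi,\qquad\tR(\kappa)=(\tH+\kappa^2)^{-1}.
\end{equation*}
Thus $\tH u_i=\phi_i$, and $\Pi=0$ in the regular case. In this subsection $K,L,M$ are so large that the corresponding balls contain the supports of the $\phi_i$. Then $\tW_M=\chi_M\tW\chi_M=W_M+\Pi$, and Lemma~\ref{lem-W} holds for $\tW$.

\begin{prop}\label{prop-inv}
There is $L_0$ such that for all finite $L\geq L_0$, all $L$-admissible $G$ and all $L\leq M\leq\infty$ the operator $1+G\tW_M$ is invertible on $X_L$, and
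\begin{equation*}
T_M=(1+G\tW_M)^{-1}G\colon Y_L\to X_L
\end{equation*}
is bounded uniformly in $L$, $G$ and $M$.
\end{prop}

\begin{proof}
Let $u\in X_\infty$ and $(1+G_0\tW)u=0$. Then $u\in\cD$ and $Hu=-\Pi u$. By \eqref{green}, $\ip{\phi_i}{u}=-\ip{u_i}{Hu}=0$ for all $i$. Hence $u\in\nul(H)$, and so $u=0$. By compactness $1+G_0\tW$ is invertible on $X_\infty$. By \eqref{W1} so is $1+G_0\tW_K$ for large $K$, with a uniform bound.

We use twice that $1+ba$ is invertible whenever $1+ab$ is, with
\begin{equation}\label{ab}
(1+ba)^{-1}=1-b(1+ab)^{-1}a.
\end{equation}
Let $\eta=\chi_{2K}$, so that $\tW_K\eta=\tW_K$. Multiplication by $\eta$ is uniformly bounded from $X_L$ to $X_\infty$ for $K\leq L\leq\infty$. Taking $a=G_0\tW_K$ and $b=\eta$, we see that $(1+\eta G_0\tW_K)^{-1}$ is uniformly bounded on $X_\infty$. Since $\norm{\eta v}_{X_\infty}\lesssim K\norm{v}_{Z_L}$, Lemma~\ref{lem-diff} gives
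\begin{equation*}
\norm{\eta(G-G_0)\tW_K}_{X_\infty\to X_\infty}\lesssim K/L.
\end{equation*}
Hence $(1+\eta G\tW_K)^{-1}$ is uniformly bounded on $X_\infty$ if $L/K$ is large. Now take $a=\eta\colon X_L\to X_\infty$ and $b=G\tW_K\colon X_\infty\to X_L$. It follows that $(1+G\tW_K)^{-1}$ is bounded on $X_L$ by a constant independent of $K$, $L$ and $G$. Finally, $G(\tW_M-\tW_K)$ has norm $\cO(K^{-\delta})$ on $X_L$. We fix $K$ large and use a Neumann series.
\end{proof}

We record three consequences. First, $T_Mh=G(h-\tW_MT_Mh)\in H^1$ for $h\in Y_L$. It follows that $\ip{h'}{T_Mh}=\ip{T_M^*h'}{h}$, where $T_M^*$ is the operator $T_M$ with $\kappa$ replaced by $\bar\kappa$.

Second, let $G=R_0(\kappa)$ be of type (a). Then $\tH+\kappa^2$ is injective, since $H^1\subset X_L$. The essential spectrum of $\tH$ is $[0,\infty)$, so $\tR(\kappa)$ exists, and it equals $T_\infty$ on $Y_L$.

Third, by \eqref{ab},
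\begin{equation}\label{RM}
R^M(\kappa):=\chi_MT_M\chi_M=(1+\chi_MG\chi_M\tW)^{-1}\chi_MG\chi_M.
\end{equation}
For $M\in\{L,2L\}$ the operator $\chi_MG\chi_M$ has the kernel $\chi_M(x)\gamma_\kappa(x-y)\chi_M(y)$, whatever the type of $G$. So $R^M(\kappa)$ depends only on $M$ and $\kappa$, and it is holomorphic near $\abs{\kappa}\leq1/M$ with values in $\B(-1,s;1,-s)$. These are the approximations to which Lemma~\ref{lem-approx} will be applied.

\begin{lem}\label{lem-quasi}
Let $u\in\cD$, $\ell=\ell(u)$, $f=\tH u$ and $v=(G-G_0)(-\Delta u)$. Let $m=q_u\Gamma$ if $\ell=0$ and $m=-d_u\cdot\nabla\Gamma$ if $\ell=1$. In the setting of Proposition~\ref{prop-inv},
\begin{align}
\norm{v}_{Z_L}&\lesssim L^{-1-\ell},&\norm{T_Mf-u-v}_{X_L}&\lesssim L^{-\ell-\eps},\label{quasi1}\\
[m]_L&\lesssim L^{-\ell},&[T_Mf-m]_L&\lesssim L^{-\ell-\eps}.\label{quasi2}
\end{align}
\end{lem}

\begin{proof}
The bound on $v$ is Lemma~\ref{lem-diff}, and the bound on $m$ follows from \eqref{Gamma}. Let $g=-\Delta u=f-\tW u$. Then $u+v=Gg$, and applying $1+G\tW_M$ to this function shows that
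\begin{equation}\label{quasi-id}
T_Mf=u+v-T_M\bigl((\tW_M-\tW)u+\tW_Mv\bigr).
\end{equation}
By \eqref{W2} and Lemma~\ref{lem-null} the expression in the outer parentheses is $\cO(L^{-\ell-\eps})$ in $Y_L$. This proves \eqref{quasi1}. Since $g\in Y^{\ell+\eps}$, Lemma~\ref{lem-multipole} gives $[Gg-m]_L\lesssim L^{-\ell-\eps}$, and \eqref{quasi2} follows.
\end{proof}

For $u\in\cD$ put $m_\kappa(u)=q_u\gamma_\kappa$ if $\ell(u)=0$, and $m_\kappa(u)=-d_u\cdot\nabla\gamma_\kappa$ if $\ell(u)=1$. With $\mathsf{w}$ from \eqref{density} we define the Born-type integral
\begin{equation}\label{born}
b_\kappa(u',u)=\int_{\abs{x}>1}\mathsf{w}\bigl(m_{\bar\kappa}(u'),m_\kappa(u)\bigr)\,dx,\qquad\re\kappa>0.
\end{equation}

\begin{prop}\label{prop-exp}
Let $s>\frac12$ and $\mu=\min\{\beta-1,s-\frac12\}$. Let $u,u'\in\cD$, and put $f=\tH u$, $f'=\tH u'$, $\ell=\ell(u)$, $\ell'=\ell(u')$ and $\nu=1+\delta+\ell+\ell'$.
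\begin{itemize}
\item[\textup{(1)}] In $\B(-1,s;1,-s)$ we have $\kappa\tR(\kappa)\in\cA^\mu$, and $\tR(\kappa)\in\cA^\mu$ if $s>\frac32$.
\item[\textup{(2)}] In $H^{1,-s}$ we have $\tR(\kappa)f\in\cA^{\mu+\ell}$ and $\tR(\kappa)f=u+o(\abs{\kappa}^\ell)$.
\item[\textup{(3)}] The functions $\ip{f'}{\tR(\kappa)f}$ and $b_\kappa(u',u)$ belong to $\cA^\nu$, and their sum belongs to $\cA^{\nu+\eps}$.
\item[\textup{(4)}] As $\kappa\downarrow0$, $\ip{f'}{u-\tR(\kappa)f}=\kappa^2J_\kappa(u',u)+\cO(\kappa^{1+\ell+\ell'+\eps})$.
\end{itemize}
\end{prop}

\begin{proof}
The two hypotheses of Lemma~\ref{lem-approx} concern $R^M-R^L$, once with $M=2L$ and $G$ of type (b), and once with $M=\infty$ and $G$ of type (a). We treat them together. Let $\eta=\chi_M-\chi_L$. From $T_M-T_L=-T_L(W_M-W_L)T_M$ we get, for $h,h'\in H^{-1,s}$,
\begin{equation}\label{key}
\begin{split}
\ip{h'}{(R^M-R^L)h}={}&\ip{h'}{\eta T_M\chi_Mh}+\ip{\eta T_M^*\chi_Lh'}{h}\\
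&-\ip{T_L^*\chi_Lh'}{(W_M-W_L)T_M\chi_Lh}.
\end{split}
\end{equation}

(1) Let $s>\frac32$, and let $h,h'$ have norm one. By \eqref{embed} and Proposition~\ref{prop-inv}, all four functions of the form $T\chi h$ or $T^*\chi h'$ in \eqref{key} are bounded in $X_L$. By \eqref{tail} the first two terms are $\cO(L^{1/2-s})$, and by \eqref{W3} the third is $\cO(L^{-1-\delta})$. Lemma~\ref{lem-approx} gives $\tR\in\cA^\mu$. If $s\leq\frac32$, then $\mu=s-\frac12$, and \eqref{embed} gives $\norm{\kappa\tR(\kappa)}\lesssim\lambda(L)/L\lesssim\omega_\mu(\kappa)$ for $\frac12\leq L\abs{\kappa}\leq1$.

(2) Take $h=f$, $\norm{h'}_{H^{-1,s}}=1$, and $L$ so large that $f$ is supported in $\abs{x}<L$. The second term in \eqref{key} vanishes, and $[T_Mf]_L\lesssim L^{-\ell}$ by \eqref{quasi2}. The other two terms are therefore bounded by a constant times
\begin{equation*}
L^{-\ell}\bigl(L^{1/2-s}+\lambda(L)L^{-1-\delta}\bigr)\lesssim L^{-\ell-\mu}.
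\end{equation*}
Lemma~\ref{lem-approx} gives the first claim. The second follows from \eqref{embed} and \eqref{quasi1}, since $\lambda(L)=o(L)$.

(3) Take $h=f$ and $h'=f'$. For large $L$ only the third term of \eqref{key} remains. Let $b^L$ be the integral \eqref{born} with the factor $\chi_L^2$ inserted. For finite $L$ it is an entire function of $\kappa$. On the support of $\chi_M$ the function $m$ of Lemma~\ref{lem-quasi} equals $m_\kappa(u)$. Hence $b^M-b^L=\ip{m'}{(W_M-W_L)m}$, where $m'$ corresponds to $u'$ and $\bar\kappa$. By \eqref{W3} and \eqref{quasi2},
\begin{equation*}
\abs{b^M-b^L}\lesssim L^{-\nu},\qquad
\abs{\ip{f'}{(R^M-R^L)f}+b^M-b^L}\lesssim L^{-\nu-\eps}.
\end{equation*}
Lemma~\ref{lem-approx} gives $b\in\cA^\nu$ and $\ip{f'}{\tR f}+b\in\cA^{\nu+\eps}$, which proves (3).

(4) Let $\kappa>0$ and let $G=R_0(\kappa)$ be $L$-admissible. By \eqref{quasi-id}, $\tR f-u=v-\tR\tW v$. Since $v\in H^1+X_\infty$, we have $\ip{f'}{v}=\ip{\nabla u'}{\nabla v}+\ip{u'}{\tW v}$ as in \eqref{green}. Moreover $\nabla v=-\kappa^2R_0(\kappa)\nabla u$. Therefore
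\begin{equation*}
\ip{f'}{u-\tR f}=\kappa^2J_\kappa(u',u)+\ip{\tW(\tR f'-u')}{v}.
\end{equation*}
By \eqref{W1}, \eqref{W2} and \eqref{quasi1} we have $\norm{\tW(\tR f'-u')}_{Y_L}\lesssim L^{-\ell'-\eps}$ and $\norm{v}_{Z_L}\lesssim L^{-1-\ell}$. It remains to apply \eqref{pairing}.
\end{proof}

\section{Main results}\label{sec-main}

All expansions in this section hold in the norm of $\B(-1,s;1,-s)$ as $\kappa\to0$, uniformly in $\re\kappa>0$. The regular case comes first.

\begin{thm}\label{thm-regular}
Let Assumption~\ref{ass} hold with $\beta>2$, and let zero be a regular point for $H$. Let $s>\frac32$ and $\mu=\min\{\beta-1,s-\frac12\}$. Then
\begin{equation*}
R(\kappa)=\sum_{0\leq j<\mu}\kappa^jF_j+\cO(\omega_\mu(\kappa)).
\end{equation*}
Here $F_0=(1+G_0W)^{-1}G_0$, and
\begin{equation*}
\ip{f'}{F_1f}=-\frac1{4\pi}\bigl(q(f'-WF_0f'),\,q(f-WF_0f)\bigr).
\end{equation*}
\end{thm}

\begin{proof}
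Since $R=\tR$, the expansion is Proposition~\ref{prop-exp}(1). For $f\in C_0^\infty$ the function $u=(1+G_0W)^{-1}G_0f$ belongs to $\cD$ and satisfies $Hu=f$. Proposition~\ref{prop-exp}(2) gives $F_0f=u$. Proposition~\ref{prop-exp}(4) and Lemma~\ref{lem-J} give $\ip{f'}{F_1f}=-\frac1{4\pi}(q_{u'},q_u)$. Both formulas extend by continuity to $H^{-1,s}\subset Y_\infty$.
\end{proof}

The three exceptional cases can be treated at the same time.

\begin{thm}\label{thm-main}
Let Assumption~\ref{ass} hold with $\beta>2$. Let $s>\frac12$ and $\theta=\min\{\beta-3,s-\frac32\}$. Then $R(\kappa)$ exists for all small $\kappa$ with $\re\kappa>0$, and
\begin{equation}\label{main}
R(\kappa)=\sum_{-2\leq j<\theta}\kappa^jF_j+\cO(\omega_\theta(\kappa)).
\end{equation}
The singular coefficients are $F_{-2}=P_0$ and
\begin{equation}\label{F-1}
F_{-1}=\sum_{u_i\in\cR}\ket{u_i}\bra{u_i}+\frac1{12\pi}\sum_{u_i,u_k\in\cE}(d_{u_i},d_{u_k})\,\ket{u_i}\bra{u_k}.
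\end{equation}
\end{thm}

\begin{proof}
Let $w_i(\kappa)=\tR(\kappa)\phi_i$, and let $E(\kappa)$ be the $N\times N$ matrix with entries
\begin{equation*}
E_{ik}=\delta_{ik}-\ip{\phi_i}{\tR\phi_k}=\ip{\phi_i}{u_k-\tR\phi_k}.
\end{equation*}
Since $H=\tH-\Pi$, the resolvent $R(\kappa)$ exists whenever $E(\kappa)$ is invertible, and then
\begin{equation}\label{woodbury}
R(\kappa)=\tR(\kappa)+\sum_{i,k}(E^{-1})_{ik}\,\ket{w_i(\kappa)}\bra{w_k(\bar\kappa)}.
\end{equation}

With $D$ from \eqref{D}, define a matrix $e(\kappa)$ by
\begin{equation}\label{e-def}
E_{ik}=\kappa^{1+\ell_i}\delta_{ik}+\kappa^{1+\ell_i+\ell_k}(e_{ik}-D_{ik}).
\end{equation}
By Proposition~\ref{prop-exp}(4), Lemma~\ref{lem-J} and the choice of the basis, $e(\kappa)\to0$ as $\kappa\downarrow0$. By Proposition~\ref{prop-exp}(3), $E_{ik}\in\cA^{1+\delta+\ell_i+\ell_k}$. Hence $e\in\cA^\delta$, with vanishing constant term.

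Let $\Lambda=\diag(\kappa^{\ell_i})$. Then \eqref{e-def} reads $E=\kappa\Lambda(1+(e-D)\Lambda)$, and $(e-D)\Lambda=e\Lambda-\kappa D\to0$. So $E$ is invertible for small $\kappa$, and
\begin{equation}\label{C-def}
\kappa E^{-1}=\Lambda^{-1}+C[e],\qquad C[e]=\bigl(1+(e-D)\Lambda\bigr)^{-1}(D-e).
\end{equation}
The matrix $C[e]$ belongs to $\cA^\delta$ and has constant term $D$. Inserting \eqref{C-def} in \eqref{woodbury} we obtain
\begin{equation}\label{assembled}
\kappa^2R=\kappa^2\tR+\sum_i\kappa^{1-\ell_i}\ket{w_i(\kappa)}\bra{w_i(\bar\kappa)}
+\kappa\sum_{i,k}C[e]_{ik}\ket{w_i(\kappa)}\bra{w_k(\bar\kappa)}.
\end{equation}
By Proposition~\ref{prop-exp}(1) and (2), the first two terms on the right belong to $\cA^{1+\mu}$ and the third to $\cA^{1+\min\{\delta,\mu\}}$. Since $1+\min\{\delta,\mu\}=\theta+2$, this proves \eqref{main}. The formulas for $F_{-2}$ and $F_{-1}$ follow from \eqref{assembled}, because $\kappa^2\tR=o(\kappa)$, $w_i=u_i+o(\kappa^{\ell_i})$ and $C[e]\to D$.
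\end{proof}

\begin{cor}\label{cor-orders}
Let $p\geq0$ be an integer. If $\beta>p+3$ and $s>p+\frac32$, then
\begin{equation*}
R(\kappa)=\sum_{j=-2}^p\kappa^jF_j+o(\kappa^p).
\end{equation*}
If zero is a regular point and $p\geq1$, it suffices that $\beta>p+1$ and $s>p+\frac12$.
\end{cor}

\begin{rem}
For $n=1$ the first sum in \eqref{F-1} is the term $\ket{\psi_c}\bra{\psi_c}$ of~\cite{JKo}. The second sum is their $P_0WG_3WP_0$, where $G_3$ has the kernel $-\abs{x-y}^2/(24\pi)$. The form \eqref{F-1} is meaningful for every $\beta>2$. As observed in~\cite{JKo}, replacing $A$ by $A+\nabla\varphi$ with bounded $\nabla\varphi$ only conjugates the expansions by $e^{i\varphi}$.
\end{rem}

\subsection{The first non-polynomial term}

If $s>\beta-\frac32$, the length of the expansion is limited by the fields and not by the weight. The leading part of the remainder is then given by the explicit integrals \eqref{born}.

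\begin{thm}\label{thm-born}
Let Assumption~\ref{ass} hold and let $s>\beta-\frac32$. There are $\eps'>0$ and a Laurent polynomial $Q$ with coefficients in $\B(-1,s;1,-s)$ such that
\begin{equation*}
R(\kappa)=Q(\kappa)-\sum_{i,k}\kappa^{-2-\ell_i-\ell_k}\,b_\kappa(u_i,u_k)\,\ket{u_i}\bra{u_k}+\cO(\abs{\kappa}^{\beta-3+\eps'}).
\end{equation*}
\end{thm}

\begin{proof}
We have $\mu>\delta$, so we may assume that $\delta+\eps\leq\mu$. Subtract from $b_\kappa(u_i,u_k)\in\cA^{1+\delta+\ell_i+\ell_k}$ its polynomial part, and write the result as $\kappa^{1+\ell_i+\ell_k}z_{ik}(\kappa)$. Then $z=\cO(\omega_\delta)$. By \eqref{e-def} and Proposition~\ref{prop-exp}(3), $e'=e-z$ belongs to $\cA^{\delta+\eps}$. Both $e$ and $e'$ are $\cO(\abs{\kappa}^\eps)$. Writing $C[e']=(D-e')(1+\Lambda(e'-D))^{-1}$, we find
\begin{equation*}
C[e]-C[e']=-\bigl(1+(e-D)\Lambda\bigr)^{-1}z\,\bigl(1+\Lambda(e'-D)\bigr)^{-1}=-z+\cO(\abs{\kappa}^\eps\omega_\delta).
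\end{equation*}
With $C[e']$ in place of $C[e]$, the right side of \eqref{assembled} belongs to $\cA^{1+\delta+\eps}$. Since $w_i=u_i+\cO(\abs{\kappa}^\eps)$, it follows that
\begin{equation*}
\kappa^2R+\kappa\sum_{i,k}z_{ik}\ket{u_i}\bra{u_k}\in\cA^{1+\delta+\eps/2}.
\end{equation*}
We divide by $\kappa^2$ and include the polynomial parts of the $b_\kappa(u_i,u_k)$ in $Q$.
\end{proof}

\section{The Pauli operator}\label{sec-pauli}

Let $B$ and $A$ be as in Lemma~\ref{lem-gauge}, and let $V$ be a Hermitian $2\times2$ matrix potential with $\abs{V(x)}\lesssim\x^{-\beta}$. With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ we have, in the sense of forms,
\begin{equation*}
H_P=\bigl(\sigma\cdot(P-A)\bigr)^2+V=(P-A)^2-\sigma\cdot B+V.
\end{equation*}
This operator satisfies Assumption~\ref{ass} with $n=2$. The following theorem is therefore a special case of the results above.

\begin{thm}\label{thm-pauli}
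For every $\beta>2$, Theorems~\ref{thm-regular}, \ref{thm-main}, \ref{thm-born} and Corollary~\ref{cor-orders} hold for $H_P$, and $\dim\cR\leq2$. In particular, for $\beta>3$ and $s>\frac32$,
\begin{equation}\label{pauli-exp}
(H_P+\kappa^2)^{-1}=\kappa^{-2}P_0+\kappa^{-1}F_{-1}+F_0+o(1)
\end{equation}
in $\B(-1,s;1,-s)$, with $F_{-1}$ given by \eqref{F-1}.
\end{thm}

\subsection{The case $V=0$}

The absence of zero resonances for $V=0$ was deduced in \cite[Section~6.1]{JKo} from a theorem of Frank and Loss~\cite{fl}. In our setting it follows from \eqref{monopole}. In addition, the dipole moments of zero modes have a special form, as in the asymptotics of Sait\=o and Umeda~\cite{su}, and this restricts the rank of $F_{-1}$.

\begin{prop}\label{prop-pauli}
Let $V=0$ and $\beta>2$. Then $\cR=\{0\}$ and
\begin{equation*}
F_{-1}=\frac1{4\pi}\sum_{i,k}(\tau_i,\tau_k)\,\ket{u_i}\bra{u_k},\qquad
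\tau_i=\int(\sigma\cdot A)u_i\,dx\in\C^2.
\end{equation*}
In particular, $\rank F_{-1}\leq2$.
\end{prop}

\begin{proof}
Let $u\in\nul(H_P)$. By \eqref{green}, $\norm{\sigma\cdot(P-A)u}_{L^2}=0$. Hence $\abs{\sigma\cdot Pu}=\abs{A}\abs{u}$, and this function is $o(2^{-j/2})$ in $L^2(\Omega_j)$. By \eqref{monopole} the same is true of $\abs{\sigma\cdot P(q_u\gamma_0)}=\abs{q_u}/(4\pi\abs{x}^2)$. Thus $q_u=0$.

By Lemma~\ref{lem-null} the function $h=(\sigma\cdot A)u$ satisfies $\norm{\x h}_+<\infty$, and $-\Delta u=\sigma\cdot Ph=\Div(-i\sigma h)$. So \eqref{moments} gives $d_{u,k}=i\sigma_k\int h\,dx$. Therefore $(d_{u_i},d_{u_k})=3(\tau_i,\tau_k)$, and the claim follows from \eqref{F-1}.
\end{proof}

\begin{rem}
The example of~\cite{ly} has $\abs{B(x)}=12\x^{-4}$ and a zero mode with $\abs{u(x)}=\x^{-2}$. Lemma~\ref{lem-multipole} shows that $d_u\neq0$. Hence \eqref{pauli-exp} holds for this field, with $F_{-1}\neq0$.
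\end{rem}

\section{Optimality}\label{sec-sharp}

In this section $n=1$. The examples with $A=0$ are also examples for the Pauli operator. We say that $H$ \emph{has an expansion up to $o(\omega)$} if there is a Laurent polynomial $Q$ with coefficients in $\B(-1,s;1,-s)$ such that $\norm{R(\kappa)-Q(\kappa)}=o(\omega(\kappa))$ as $\kappa\downarrow0$. Expansions up to $\cO(\omega)$ are defined in the same way. Both properties persist when $s$ is increased.

\begin{thm}\label{thm-sharp}
Let $\beta>2$ and $s>\frac12$.
\begin{itemize}
\item[\textup{(1)}] There is an $H$ with $A=0$, $\abs{V}\lesssim\x^{-\beta}$ and a zero resonance which has no expansion up to $o(\omega_{\beta-3})$. There is also one with zero a regular point which has no expansion up to $o(\omega_{\beta-1})$.
\item[\textup{(2)}] If $\beta\neq3$, there is an $H$ satisfying Assumption~\ref{ass}, with $V\in C_0^\infty$, $\abs{B}\lesssim\x^{-\beta}$ and a zero eigenvalue, which has no expansion up to $o(\omega_{\beta-3})$.
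\item[\textup{(3)}] There is an $H$ with $A=0$ and $V\in C_0^\infty$ which has no expansion up to $o(\kappa^{s-3/2})$, and none up to $\cO(\kappa^{s-3/2})$ if $s-\frac12\in\Z$. The same holds for $H=-\Delta$ with $\kappa^{s-1/2}$ in place of $\kappa^{s-3/2}$.
\item[\textup{(4)}] There is an $H\geq0$ with $A=0$, $\abs{V}\lesssim\x^{-2}$ and $P_0=0$ such that $\ip{f}{R(\kappa)f}\gtrsim\kappa^{-3/2}$ as $\kappa\downarrow0$ for some $f\in C_0^\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $r=\abs{x}$. In (1), (3) and (4) we choose a smooth radial $\psi>0$ with $\psi\notin L^2$ and $\nabla\psi/\psi$ bounded, and put $V=\Delta\psi/\psi$. Then $H\psi=0$ and
\begin{equation}\label{ground}
\ip{w}{Hw}=\int\psi^2\abs{\nabla(w/\psi)}^2\,dx,\qquad w\in H^1,
\end{equation}
so $H\geq0$ and $P_0=0$. We also use the following fact \cite[\S8.19]{dlmf}. For $\nu>0$ and $\re z>0$, the integral $\int_1^\infty r^{-1-\nu}e^{-zr}dr$ is the sum of an entire function and
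\begin{equation*}
S_\nu(z)=\Gamma(-\nu)z^\nu\quad(\nu\notin\Z),\qquad
S_\nu(z)=-\frac{(-z)^\nu}{\nu!}\log z\quad(\nu\in\Z).
\end{equation*}
Here $\Gamma$ is Euler's function. No Laurent polynomial approximates $S_\nu$ up to $o(\omega_\nu)$, and $zS_{\nu-1}(z)=-\nu S_\nu(z)$ for $\nu>1$.

(1) We may assume that $s$ is large. Let $\psi=r^{-1}+r^{1-\beta}$ for $r\geq1$. In this region $V>0$ and $V=cr^{-\beta}+\cO(r^{-\beta-\delta})$ with $c=(\beta-1)(\beta-2)$. We have $N=1$, $u_1=\psi/\sqrt{4\pi}$, and
\begin{equation}\label{b-example}
b_\kappa(u_1,u_1)=\int_1^\infty V(r)e^{-2\kappa r}\,dr\in cS_{\beta-1}(2\kappa)+\cA^{\beta-1+\delta}.
\end{equation}
Here the faster decaying part of $V$ is handled by Lemma~\ref{lem-approx}, as in the proof of Proposition~\ref{prop-exp}(3). Theorem~\ref{thm-born} gives the first claim.

For the second claim we add to $V$ a radial $\zeta\in C_0^\infty$ such that $V+\zeta\geq0$. By \eqref{green} zero is a regular point for the new operator. The function $u=\psi/\sqrt{4\pi}$ belongs to its space $\cD$, and \eqref{b-example} remains valid up to an entire function. The claim follows from Proposition~\ref{prop-exp}(3) with $u'=u$.

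(2) Let $A=a(x)(-x_2,x_1,0)$ with $a=t\x^{-\beta}$ and $t>0$ small. Then $\abs{B}\lesssim\x^{-\beta}$ and $(P-A)^2=-\Delta-2aL_3+\abs{A}^2$, where $L_3=x_1P_2-x_2P_1$. Consider functions $u=(x_1+ix_2)h$ with $h$ axially symmetric. We regard $h$ as a function of $y=(y',x_3)\in\R^4\times\R$ with $\abs{y'}^2=x_1^2+x_2^2$. Then
\begin{equation*}
(P-A)^2u=(x_1+ix_2)(-\Delta_y+U)h,\qquad U=a^2\abs{y'}^2-2a=\cO(t\jap{y}^{-\beta}).
\end{equation*}
Since $\beta>2$, the operator $(-\Delta_y)^{-1}U$ has norm $\cO(t)$ on $\jap{y}^{-3}L^\infty(\R^5)$. Let $0\leq\zeta\in C_0^\infty(\R^5)$ be radial and nonzero. For small $t$ a Neumann series gives a smooth solution of $(-\Delta_y+U)h=\zeta$ which is comparable to $\jap{y}^{-3}$ and invariant under rotations of $y'$. Put $V=-\zeta/h\in C_0^\infty(\R^3)$. Then $u\in\cE$, and after normalization we take $u_1=u$.

The lower bound on $h$ and Lemma~\ref{lem-multipole} give $d_u\neq0$. By symmetry $d_u\cdot x$ is a multiple of $x_1+ix_2$. Hence $m_\kappa(u)=(d_u\cdot x)(1+\kappa r)e^{-\kappa r}/(4\pi r^3)$ satisfies $A\cdot Pm_\kappa(u)=a\,m_\kappa(u)$. The terms $\abs{A}^2$, $V$ and $a-tr^{-\beta}$ decay faster than $r^{-\beta}$ by a power, so they contribute to $b_\kappa(u,u)$ an element of $\cA^{\nu'}$ with $\nu'>\beta+1$. The rest of $b_\kappa(u,u)$ is a nonzero multiple of
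\begin{equation*}
\int_1^\infty r^{-\beta-2}(1+\kappa r)^2e^{-2\kappa r}\,dr.
\end{equation*}
With $z=2\kappa$ this equals an entire function plus
\begin{equation*}
S_{\beta+1}(z)+zS_\beta(z)+\tfrac14z^2S_{\beta-1}(z)=\tfrac14\beta(\beta-3)S_{\beta+1}(z).
\end{equation*}
The claim follows by applying Theorem~\ref{thm-born}, with $s$ large, to $\ip{\phi_1}{R(\kappa)\phi_1}$.

(3) Let $\psi=r^{-1}$ for $r\geq1$, and let $0\leq f\in C_0^\infty(\{r<1\})$ be radial and nonzero. Then $R(\kappa)f=c(\kappa)e^{-\kappa r}/r$ for $r>1$. By Theorem~\ref{thm-main}, $\kappa c(\kappa)$ belongs to every class $\cA^\nu$ and has a nonzero constant term. For $H=-\Delta$ the same is true of $c(\kappa)$. Put $\nu=s-\frac12$. An expansion of one of the kinds in (3) would thus give an expansion of $e^{-\kappa r}/r$ in $L^2(\{r>1\};r^{-2s}dx)$ up to $o(\kappa^\nu)$, or up to $\cO(\kappa^\nu)$ with $\nu\in\Z$. Restriction to bounded sets shows that we may use the Taylor polynomial, of degree $\lfloor\nu\rfloor$ in the first case and $\nu-1$ in the second.

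In the first case, by scaling, the norm of the remainder on $1<\kappa r<2$ is a positive constant times $\kappa^\nu$, which is a contradiction. In the second case Fatou's lemma would give $r^{\nu-1}\in L^2(\{r>1\};r^{-2s}dx)$, which is false.

(4) Let $\psi=\x^{-5/4}$ and $w=\chi_{1/\kappa}\psi$. By \eqref{ground}, $\ip{w}{(H+\kappa^2)w}\lesssim\kappa^{3/2}$. For any nonzero $0\leq f\in C_0^\infty$ the claim follows from
\begin{equation*}
\abs{\ip{f}{w}}^2\leq\ip{f}{R(\kappa)f}\,\ip{w}{(H+\kappa^2)w}.\qedhere
\end{equation*}
\end{proof}

\begin{cor}
Let $\beta>2$, $s>\frac12$, and let $p\geq0$ be an integer. All operators satisfying Assumption~\ref{ass} have an expansion up to $\cO(\kappa^p)$ if and only if $\beta>p+3$ and $s>p+\frac32$. For $p\geq1$, all those for which zero is a regular point have such an expansion if and only if $\beta>p+1$ and $s>p+\frac12$.
\end{cor}

\begin{proof}
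Combine Corollary~\ref{cor-orders} with parts (1) and (3) of Theorem~\ref{thm-sharp}.
\end{proof}

\begin{rem}
Part (1) shows that the logarithm in \eqref{main} does occur when $\theta=\beta-3$ is an integer. When $\theta=s-\frac32<\beta-3$ is an integer, part (3) shows that some unbounded factor is needed, but we do not claim that the full logarithm is.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem-approx}}\label{appA}

We use the dyadic telescoping argument from Bernstein's inverse theorem in approximation theory, see \cite[Chapter~7]{DL}. Let $p=\lceil\nu\rceil$ and write
\begin{equation*}
f^{L_0}(\kappa)=\sum_jc_j\kappa^j,\qquad f^{2K}(\kappa)-f^K(\kappa)=\sum_ja_{K,j}\kappa^j,\quad K\geq L_0.
\end{equation*}
Cauchy's estimates and the maximum principle give
\begin{equation*}
\norm{a_{K,j}}\lesssim K^{j-\nu}\quad(j<p),\qquad
\Bigl\lVert\sum_{j\geq p}a_{K,j}\kappa^j\Bigr\rVert\lesssim K^{p-\nu}\abs{\kappa}^p\quad(K\abs{\kappa}\leq\tfrac12).
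\end{equation*}
If $j<p$, then $j<\nu$, so the dyadic series $a_j=c_j+\sum_{K\geq L_0}a_{K,j}$ converges. Given a small $\kappa$ with $\re\kappa>0$, choose $L$ with $\frac12\leq L\abs{\kappa}\leq1$. From
\begin{equation*}
f=(f-f^L)+f^{L_0}+\sum_{L_0\leq K<L}(f^{2K}-f^K)
\end{equation*}
we obtain
\begin{equation*}
\Bigl\lVert f(\kappa)-\sum_{j<p}a_j\kappa^j\Bigr\rVert
\lesssim L^{-\nu}+\abs{\kappa}^p+\abs{\kappa}^p\sum_{K<L}K^{p-\nu}+\sum_{j<p}\abs{\kappa}^j\sum_{K\geq L}K^{j-\nu}.
\end{equation*}
Every term is $\cO(\abs{\kappa}^\nu)$, except that for $p=\nu$ the third one is $\cO(\abs{\kappa}^\nu\log L)$. Hence $f\in\cA^\nu$.\qed

\begin{thebibliography}{99}

\bibitem{AH} S.~Agmon and L.~H\"ormander: Asymptotic properties of solutions of differential equations with simple characteristics. {\em J. Analyse Math.} {\bf 30} (1976) 1--38.

\bibitem{bec} M.~Beceanu: Dispersive estimates in $\R^3$ with threshold eigenstates and resonances. {\em Anal. PDE} {\bf 9} (2016) 813--858.

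\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz: {\em Constructive Approximation}. Springer, Berlin, 1993.

\bibitem{fl} R.~L.~Frank and M.~Loss: Which magnetic fields support a zero mode? {\em J. Reine Angew. Math.} {\bf 788} (2022) 1--36.

\bibitem{hin} P.~Hintz: A sharp version of Price's law for wave decay on asymptotically flat spacetimes. {\em Comm. Math. Phys.} {\bf 389} (2022) 491--542.

\bibitem{JK} A.~Jensen and T.~Kato: Spectral properties of Schr\"odinger operators and time-decay of the wave functions. {\em Duke Math. J.} {\bf 46} (1979) 583--611.

\bibitem{JKo} A.~Jensen and H.~Kova\v{r}\'{\i}k: Resolvent expansions of 3D magnetic Schr\"odinger operators and Pauli operators. arXiv:2310.05874.

\bibitem{jn} A.~Jensen and G.~Nenciu: A unified approach to resolvent expansions at thresholds. {\em Rev. Math. Phys.} {\bf 13} (2001) 717--754. Erratum: {\bf 16} (2004) 675--677.

\bibitem{kl} M.~Klaus: Exact behavior of Jost functions at low energy. {\em J. Math. Phys.} {\bf 29} (1988) 148--154.

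\bibitem{ly} M.~Loss and H.-T.~Yau: Stability of Coulomb systems with magnetic fields. III. Zero energy bound states of the Pauli operator. {\em Comm. Math. Phys.} {\bf 104} (1986) 283--290.

\bibitem{mw} K.~Morgan and J.~Wunsch: Generalized Price's law on fractional-order asymptotically flat stationary spacetimes. arXiv:2105.02305.

\bibitem{mu} M.~Murata: Asymptotic expansions in time for solutions of Schr\"odinger-type equations. {\em J. Funct. Anal.} {\bf 49} (1982) 10--56.

\bibitem{dlmf} F.~W.~J.~Olver et al. (eds.): {\em NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{su} Y.~Sait\=o and T.~Umeda: The asymptotic limits of zero modes of massless Dirac operators. {\em Lett. Math. Phys.} {\bf 83} (2008) 97--106.

\bibitem{sw} E.~Skibsted and X.~P.~Wang: Two-body threshold spectral analysis, the critical case. {\em J. Funct. Anal.} {\bf 260} (2011) 1766--1794.

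\bibitem{sus} E.~Sussman: Complete asymptotic analysis of low energy scattering for Schr\"odinger operators with a short-range potential. arXiv:2411.04220.

\bibitem{wa} X.~P.~Wang: Asymptotic expansion in time of the Schr\"odinger group on conical manifolds. {\em Ann. Inst. Fourier} {\bf 56} (2006) 1903--1945.

\bibitem{ya} D.~R.~Yafaev: Scattering by magnetic fields. {\em St. Petersburg Math. J.} {\bf 17} (2006) 875--895.

\bibitem{yaj} K.~Yajima: Dispersive estimates for Schr\"odinger equations with threshold resonance and eigenvalue. {\em Comm. Math. Phys.} {\bf 259} (2005) 475--509.

\end{thebibliography}
\end{document}
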